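# A coupling proof of the optimal rates for linear SPDEs observed through local measurements

Claude

*Autonomous unpublished manuscript*

**Abstract.** Altmeyer, Tiepner and Wahl proved that a coefficient of differential order $n$ in a linear parabolic SPDE can be estimated from $M$ local measurements of resolution $\delta$ with error of order $M^{-1/2}\delta^{n-1}$, and that this rate is minimax optimal. We give short proofs of both statements. For the lower bound we drive the two competing equations by the same noise and add a drift that corrects only the observed coordinates. Girsanov's theorem and an energy inequality then replace the reproducing kernel Hilbert space calculations, the Feldman–Hájek argument, and all estimates of correlations between locations. For the central limit theorem, one $L^2$ limit replaces the estimates in fractional Sobolev spaces.

## 1. Results

### 1.1 Setting

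Fix a bounded smooth domain $\Lambda\subset\mathbb R^d$. Let $W$ be a cylindrical Wiener process on $L^2(\Lambda)$, and let $A_\theta$ be a constant-coefficient elliptic operator with Dirichlet boundary conditions. The solution of $dX=A_\theta X\,dt+dW$ is given by
$$
\langle X(t),z\rangle=\langle X_0,e^{tA_\theta^*}z\rangle+\int_0^t\langle e^{(t-s)A_\theta^*}z,dW(s)\rangle .
$$
The stationary solution is $\int_{-\infty}^t\langle e^{(t-s)A_\theta^*}z,dW(s)\rangle$, with $W$ two-sided.

Write $z_{\delta,x}(y)=\delta^{-d/2}z((y-x)/\delta)$. Let $K\ne0$ be a compactly supported kernel. Throughout, the functions $K_{\delta,x_1},\dots,K_{\delta,x_M}$ have pairwise disjoint supports contained in $\Lambda$. The local measurements are
$$
X_{\delta,k}(t)=\langle X(t),K_{\delta,x_k}\rangle,\qquad 0\le t\le T .
$$

The main result of [ATW] consists of a minimax lower bound and a matching central limit theorem.

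### 1.2 The lower bound

Let $A_\theta=\theta_1\Delta+\theta_2\,b\cdot\nabla+\theta_3$ with $|b|=1$, and let $(n_1,n_2,n_3)=(2,1,0)$. Fix $i\in\{1,2,3\}$. For $0\le r\le1$ put
$$
\theta^r=(1+r,0,0),\qquad (1,r,0),\qquad (1,0,-r)
$$
for $i=1,2,3$ respectively. Let $P_r$ be the joint law, for the stationary solution with parameter $\theta^r$, of the processes
$$
\big(\langle X(t),(\partial^\alpha K)_{\delta,x_k}\rangle\big)_{0\le t\le T},\qquad |\alpha|\le2,\quad 1\le k\le M. \tag{1}
$$
We write $\mathrm{TV}(P,Q)=\sup_E|P(E)-Q(E)|$.

**Theorem A.** *Let $K=\Delta^2\tilde K$ with $\tilde K\in C_c^\infty(\mathbb R^d)$. There are a constant $C_K\ge1$, depending only on $K$, and a threshold $c_1>0$, given in (3), such that for all $\delta\le c_1$, $M\ge1$, $T\ge\delta^2$ and $0\le r\le1$,*
$$
\mathrm{TV}(P_0,P_r)\le C_K\,r\,\sqrt{TM}\,\delta^{1-n_i}. \tag{2}
$$
*Consequently, with $c_2=1/(4C_K)$ and $r=c_2\min\{1,\delta^{n_i-1}/\sqrt{TM}\}$, every estimator $\hat\theta_i$ based on (1) satisfies*
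$$
\max_{s\in\{0,r\}}P_s\big(|\hat\theta_i-\theta_i^s|\ge r/2\big)\ge\tfrac38 .
$$

This contains both parts of [ATW, Theorem 4.1], and hence their Corollary 4.2. It also contains their Theorem 4.3, in which the measurements with kernels $\Delta K$ and $b\cdot\nabla K$ are observed as well.

Let $\lambda(\Lambda)$ be the lowest Dirichlet eigenvalue of $-\Delta$. Let $\ell(\Lambda)\in(0,\infty]$ be the least diameter of the finitely many components of $\mathbb R^d\setminus\Lambda$. We take
$$
c_1=\min\Big\{1,\ \sqrt{\lambda(\Lambda)},\ \frac{\ell(\Lambda)}{2\operatorname{diam}\operatorname{supp}K}\Big\}. \tag{3}
$$
The second entry is needed only for $i=2$. The third is infinite if $\Lambda$ has no holes. It only ensures that $\operatorname{supp}\tilde K_{\delta,x_k}\subset\Lambda$, which the original proof uses implicitly.

In [ATW] the domain is fixed, and $c_1,c_2$ are described as depending only on $K$. Our $c_2$ is independent of the domain. The dependence of $c_1$ on the domain is not a loss: Appendix A shows that the theorem is false if both constants are required to be uniform in $\Lambda$.

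### 1.3 The central limit theorem

Now let
$$
A_\theta=A_0+\sum_{i=1}^p\theta_iA_i=\nabla\cdot a_\theta\nabla+b_\theta\cdot\nabla+c_\theta ,
$$
with $a_\theta$ symmetric and positive definite. All $A_i$ have constant coefficients and order at most two. For $i\ge1$, $A_i$ is homogeneous of order $n_i\in\{0,1,2\}$. Let $K\in H^2(\mathbb R^d)$, and let $X_0$ be measurable at time zero. Put
$$
X^{A_i}_{\delta,k}=\langle X,A_i^*K_{\delta,x_k}\rangle,\qquad X^A_{\delta,k}=(X^{A_i}_{\delta,k})_{i=1}^p .
$$
The augmented maximum likelihood estimator is
$$
\hat\theta_\delta=\mathcal I_\delta^{-1}\sum_{k=1}^M\int_0^TX^A_{\delta,k}\,\big(dX_{\delta,k}-X^{A_0}_{\delta,k}\,dt\big),
\qquad
\mathcal I_\delta=\sum_{k=1}^M\int_0^TX^A_{\delta,k}(X^A_{\delta,k})^\top dt .
$$
It may be defined arbitrarily when $\mathcal I_\delta$ is singular. Fix $T>0$, let $M=M(\delta)$, and set
$$
L=\nabla\cdot a_\theta\nabla\ \text{ on }\mathbb R^d,\qquad \rho_\delta=M^{-1/2}\operatorname{diag}(\delta^{n_i-1}).
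$$

**Theorem B** ([ATW, Theorem 2.3]). *Assume that*

1. *$A_1K,\dots,A_pK$ are linearly independent;*
2. *$n_i>1-d/2$ for $1\le i\le p$;*
3. *all $x_k$ lie in a fixed compact set $J\subset\Lambda$;*
4. *$\sup_{x\in J}\int_0^T\mathbb E\langle X_0,e^{tA_\theta^*}A_i^*K_{\delta,x}\rangle^2dt=o(\delta^{2-2n_i})$ for $1\le i\le p$.*

*Then the matrix*
$$
\Sigma_{ij}=\tfrac T2\big\langle(-L)^{-1/2}A_i^*K,(-L)^{-1/2}A_j^*K\big\rangle_{L^2(\mathbb R^d)}
$$
*is invertible. As $\delta\to0$, we have $\rho_\delta\mathcal I_\delta\rho_\delta\to\Sigma$ in probability and*
$$
\rho_\delta^{-1}(\hat\theta_\delta-\theta)\Rightarrow\mathcal N(0,\|K\|^2\Sigma^{-1}).
$$
*Equivalently, $(\rho_\delta\mathcal I_\delta\rho_\delta)^{1/2}\rho_\delta^{-1}(\hat\theta_\delta-\theta)\Rightarrow\mathcal N(0,\|K\|^2I)$.*

### 1.4 Previous proofs and what is new

Altmeyer and Reiß [AR] introduced local measurements and the rescaling used below, and treated the diffusivity with $M=1$. The general result is due to [ATW], and I know of no other proof of it.

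Their lower bound has four stages:

1. Compute the reproducing kernel Hilbert space (RKHS) of the solution and of the measurements.
2. Bound the Hellinger distance by a Feldman–Hájek argument.
3. Reduce that bound to the $M^2$ cross-covariance kernels and their second derivatives.
4. Split each kernel difference into six terms, prove spatial decay, and sum over pairs of locations by a packing argument.

Strauch and Tiepner [ST] adapt this scheme to a nonparametric velocity. Pasemann and Reiß [PR] give Hellinger bounds for noisy observations of equations with normal generators, also through the Feldman–Hájek argument.

The contribution here is the proofs. Theorem A follows from two short lemmas. Lemma 1 bounds the total variation distance by a sum with one term per measurement, so pairs of locations never appear. Lemma 2 bounds each term by an energy inequality. As by-products, the separation condition $|x_k-x_l|>\delta$ is not needed, $T\ge1$ is relaxed to $T\ge\delta^2$, and the additional measurements need no separate argument.

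The proof of Theorem B uses neither Bessel-potential spaces nor decay rates for the semigroup applied to derivatives of $K$. No result of [ATW] is used in either proof.

Several ingredients are borrowed. Bounding total variation by the energy of an adapted drift is classical, and is the basis of generalised couplings in ergodic theory; see [F] and [BKS, Appendix A]. The lift of a vector of paths to the span of the kernels is used for deterministic paths in [ATW, Theorem 3.2]. Our new step is to apply this lift to the random, adapted difference of two coupled solutions. The exponential conjugation and the final martingale step in Section 4 are as in [ATW].

## 2. Preliminaries

We write $\|\cdot\|$ for the spatial $L^2$ norm, and
$$
\|u\|_*^2=\int_0^\infty\|u(t)\|^2dt .
$$
Below, $U$ is a bounded smooth domain. Generators on $U$ carry Dirichlet conditions, and functions on $U$ are extended by zero.

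**Scaling.** Let $U=(\Lambda-x)/\delta$. The map $z\mapsto z_{\delta,x}$ is unitary from $L^2(U)$ to $L^2(\Lambda)$. Hence $\langle W^{\delta,x}(s),z\rangle=\delta^{-1}\langle W(\delta^2s),z_{\delta,x}\rangle$ defines a cylindrical Wiener process. By the chain rule, $\delta^{-1}\langle X(\delta^2s),z_{\delta,x}\rangle$ is the solution on $U$ driven by $W^{\delta,x}$, after the replacements
$$
(a_\theta,b_\theta,c_\theta)\to(a_\theta,\delta b_\theta,\delta^2c_\theta),\qquad T\to\tau=T\delta^{-2}. \tag{4}
$$

**An energy inequality.** Suppose that $u\in C^1([0,\infty);H^2\cap H^1_0(U))$ and $u'=\Delta u+F$. Testing with $2u'$ gives
$$
2\|u'\|^2+\tfrac d{dt}\|\nabla u\|^2=2\langle F,u'\rangle\le\|F\|^2+\|u'\|^2 .
$$
Therefore
$$
\|u'\|_*\le\|\nabla u(0)\|+\|F\|_* . \tag{5}
$$

**Two semigroup bounds.** Let $u(t)=e^{t(\nabla\cdot a\nabla-\beta\cdot\nabla)}\psi$ on $U$, where $\beta\in\mathbb R^d$ and $a$ has least eigenvalue $a_{\min}>0$. The transport term is antisymmetric, so $\frac d{dt}\|u\|^2\le-2a_{\min}\|\nabla u\|^2$. Thus
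$$
\|\nabla u\|_*^2\le\|\psi\|^2/(2a_{\min}). \tag{6}
$$
Poincaré's inequality also gives $\|u(2t)\|\le e^{-a_{\min}\lambda(U)t}\|u(t)\|$.

By the maximum principle, $|u(t)|$ is at most the convolution of $|\psi|$ with a Gaussian density of covariance $2ta$. Young's inequality yields
$$
\|u(t)\|\le\min\{\|\psi\|,\,C_at^{-d/4}\|\psi\|_{L^1}\}\le C_at^{-1/4}(\|\psi\|+\|\psi\|_{L^1}).
$$
Combining the last two bounds and integrating, we obtain
$$
\|u\|_*\le C_a\,\lambda(U)^{-1/4}(\|\psi\|+\|\psi\|_{L^1}). \tag{7}
$$
Here $C_a$ denotes constants depending only on $a$.

## 3. Proof of Theorem A

Let $D$ be $\Delta$, $-b\cdot\nabla$ or $-1$, for $i=1,2,3$ respectively. For $0\le\varepsilon\le1$ and $z\in C_c^\infty(U)$ put
$$
S(t)=e^{t(\Delta+\varepsilon D)},\qquad w_z(t)=S(t)z-e^{t\Delta}z .
$$
The function $w_z$ is smooth in time with values in $H^2\cap H_0^1(U)$. Both $w_z$ and $w_z'$ decay exponentially, and $w_z(0)=0$.

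### 3.1 The coupling

**Lemma 1.** *Let $e_1,\dots,e_N\in C_c^\infty(U)$ be orthonormal, with $\|\Delta f\|\le\kappa\|f\|$ for all $f$ in their span. Define $\mathbb R^N$-valued processes by*
$$
Y_j^0(t)=\int_{-\infty}^t\langle e^{(t-s)\Delta}e_j,dW(s)\rangle,\qquad
Y_j(t)=\int_{-\infty}^t\langle S(t-s)e_j,dW(s)\rangle .
$$
*Their laws $\mu^0,\mu$ on the time interval $[0,\tau]$ satisfy*
$$
\mathrm{TV}(\mu^0,\mu)^2\le\frac{\tau+1}2\sum_{j=1}^N\Big(\|w_{e_j}'\|_*^2+(1+\kappa)^2\|w_{e_j}\|_*^2\Big).
$$

*Proof.* Use the same $W$ for both processes, and put $Z=Y-Y^0$. Since $w_{e_j}(0)=0$, the stochastic Fubini theorem shows that $Z$ is absolutely continuous, with
$$
Z_j(t)=\int_{-\infty}^t\langle w_{e_j}(t-s),dW(s)\rangle,\qquad
Z_j'(t)=\int_{-\infty}^t\langle w_{e_j}'(t-s),dW(s)\rangle .
$$
Both processes are adapted. Their variances are $\|w_{e_j}\|_*^2$ and $\|w_{e_j}'\|_*^2$.

For $-1\le t\le\tau$ define
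$$
h(t)=\min\{1+t,1\}\sum_jZ_j(t)e_j,\qquad v=h'-\Delta h .
$$
Orthonormality gives $\|v\|\le|Z'|+(1+\kappa)|Z|$. Hence
$$
\mathcal E:=\mathbb E\int_{-1}^\tau\|v\|^2dt\le2(\tau+1)\sum_j\Big(\|w_{e_j}'\|_*^2+(1+\kappa)^2\|w_{e_j}\|_*^2\Big). \tag{8}
$$
Since $h(-1)=0$, Duhamel's formula gives $h(t)=\int_{-1}^te^{(t-s)\Delta}v(s)\,ds$. For $t\ge0$ we also have $\langle h(t),e_j\rangle=Z_j(t)$. Setting $v=0$ before time $-1$, we conclude that
$$
Y_j(t)=\int_{-\infty}^t\big\langle e^{(t-s)\Delta}e_j,\ dW(s)+v(s)\,ds\big\rangle,\qquad0\le t\le\tau. \tag{9}
$$
Thus $Y$ is the observation of the *unperturbed* equation with the adapted drift $v$ added to its noise.

It remains to show that $\mathrm{TV}(\mu^0,\mu)\le\frac12\sqrt{\mathcal E}$. Let $v_n$ equal $v$ until $\int_{-1}^t\|v\|^2ds$ reaches $n$, and zero afterwards. Let $Y^{(n)}$ be the right side of (9) with $v_n$ in place of $v$. Novikov's condition holds for $v_n$. By Girsanov's theorem [DZ, Theorem 10.14], $W+\int v_n\,ds$ is a cylindrical Wiener process under the probability measure
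$$
d\mathbb Q_n=\exp\Big(-\int_{-1}^\tau\langle v_n,dW\rangle-\frac12\int_{-1}^\tau\|v_n\|^2ds\Big)\,d\mathbb P .
$$
The noise before time $-1$ keeps its law and is independent of the later increments of this process. So $Y^{(n)}$ has law $\mu^0$ under $\mathbb Q_n$. Moreover,
$$
\mathrm{KL}(\mathbb P\,|\,\mathbb Q_n)=\tfrac12\,\mathbb E\int_{-1}^\tau\|v_n\|^2ds\le\tfrac12\mathcal E .
$$
Pinsker's inequality $\mathrm{TV}^2\le\frac12\mathrm{KL}$ now gives
$$
\mathrm{TV}(\mu^0,\mu)\le\mathrm{TV}(\mathbb P,\mathbb Q_n)+\mathbb P(Y^{(n)}\ne Y)\le\tfrac12\sqrt{\mathcal E}+\mathcal E/n .
$$
Let $n\to\infty$ and use (8). ∎

### 3.2 The cost of one measurement

**Lemma 2.** *Let $z=\Delta^2f$ with $f\in C_c^\infty(U)$. If $D=-b\cdot\nabla$, assume that $\varepsilon^4\le\lambda(U)$. Then*
$$
\|w_z'\|_*+\|w_z\|_*\le C_d\,\varepsilon\,\big(\|f\|_{H^5}+\|f\|_{W^{2,1}}\big),
$$
*where $C_d$ depends only on $d$.*

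*Proof.* Write $Sg$ for the orbit $t\mapsto S(t)g$. A generator may be applied before or after its semigroup. For $g\in C_c^\infty(U)$ this gives two expressions for the same derivative:
$$
w_g'=\Delta w_g+\varepsilon DSg,\qquad w_g'=w_{\Delta g}+\varepsilon SDg .
$$
The first, together with (5), gives $\|w_g'\|_*\le\varepsilon\|DSg\|_*$. The second then gives $\|w_{\Delta g}\|_*\le\varepsilon(\|DSg\|_*+\|SDg\|_*)$. Apply these bounds with $g=\Delta^2f$ and $g=\Delta f$ respectively:
$$
\|w_z'\|_*+\|w_z\|_*\le\varepsilon\big(\|DS\Delta^2f\|_*+\|DS\Delta f\|_*+\|S\Delta Df\|_*\big). \tag{10}
$$

Suppose that $D=\Delta$ or $D=-1$. Then $D$ commutes with $S$, so each term on the right has the form $\|S\Delta\phi\|_*$, with $\phi=D\Delta f$ or $\phi=Df$. The spectral theorem gives
$$
\|S\Delta\phi\|_*^2\le\int_0^\infty\|e^{t\Delta}\Delta\phi\|^2dt=\tfrac12\|\nabla\phi\|^2 .
$$

Suppose that $D=-b\cdot\nabla$. Then (6) gives $\|DSg\|_*\le\|g\|$, which bounds the first two terms in (10). For the third, put $\phi=Df$ and write $S\Delta\phi=(S\phi)'-\varepsilon SD\phi$. By (5), (6) and (7),
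$$
\|S\Delta\phi\|_*\le\|\nabla\phi\|+\varepsilon\|\phi\|+C_d\,\varepsilon\lambda(U)^{-1/4}\big(\|D\phi\|+\|D\phi\|_{L^1}\big).
$$
Since $\varepsilon\lambda(U)^{-1/4}\le1$, the lemma follows. ∎

### 3.3 Conclusion

We first check that $\operatorname{supp}\tilde K_{\delta,x_k}\subset\Lambda$. Put $F=\operatorname{supp}K_{\delta,x_k}$. Bounded components of $\mathbb R^d\setminus F$ lie in the convex hull of $F$, so by (3) their diameters are less than $\ell(\Lambda)$. Each component of $\mathbb R^d\setminus\Lambda$ therefore lies in an unbounded component of $\mathbb R^d\setminus F$. On such a component $\tilde K_{\delta,x_k}$ is biharmonic, hence analytic. It vanishes far away, so it vanishes throughout that component.

Now rescale by (4), with $x=0$ and $U=\Lambda/\delta$. The adjoint generator for $\theta^r$ becomes $\Delta+\varepsilon D$, and
$$
\varepsilon=r\delta^{2-n_i}\le1,\qquad\tau=T\delta^{-2}\ge1 .
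$$
For $i=2$, (3) gives $\varepsilon^4\le\delta^4\le\delta^2\lambda(\Lambda)=\lambda(U)$.

Fix an orthonormal basis of $V=\operatorname{span}\{\partial^\alpha K:|\alpha|\le2\}$. Its elements have the form $\Delta^2f_l$, where each $f_l$ is a linear combination of derivatives of $\tilde K$. The data (1) are equivalent to the measurements of the rescaled solution against
$$
e_{k,l}=(\Delta^2f_l)(\cdot-x_k/\delta),\qquad k\le M,\quad l\le\dim V .
$$
Different values of $k$ give disjoint supports. So the $e_{k,l}$ are orthonormal, and Lemma 1 applies with $\kappa=\max\{\|\Delta f\|:f\in V,\ \|f\|=1\}$, which depends only on $K$.

Each $f_l(\cdot-x_k/\delta)$ belongs to $C_c^\infty(U)$, so Lemma 2 applies to every term. We obtain
$$
\mathrm{TV}(P_0,P_r)^2\le C_K^2\,\tau M\varepsilon^2=C_K^2\,r^2\,TM\,\delta^{2-2n_i},
$$
which is (2).

For the value of $r$ in the theorem, $\mathrm{TV}(P_0,P_r)\le\frac14$. The events $E_s=\{|\hat\theta_i-\theta_i^s|\ge r/2\}$, $s\in\{0,r\}$, cover the sample space. Hence
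$$
P_0(E_0)+P_r(E_r)\ge1-\mathrm{TV}(P_0,P_r)\ge\tfrac34 .
$$
This proves Theorem A. ∎

## 4. Proof of Theorem B

Put $z_i=A_i^*K$ and $u_i(t)=e^{tL}z_i$ on $\mathbb R^d$. Since $K$ is integrable, $|\hat z_i(\omega)|\le C|\omega|^{n_i}$. Assumption 2 therefore gives $(-L)^{-1/2}z_i\in L^2$. By Plancherel's theorem,
$$
\int_0^\infty\langle u_i(t),u_j(t)\rangle\,dt=\Sigma_{ij}/T. \tag{11}
$$
The functions $u_i(0)=(-1)^{n_i}A_iK$ are linearly independent. So the Gram matrix $\Sigma/T$ is invertible.

For $x\in J$, $U=(\Lambda-x)/\delta$ and $\tau=T\delta^{-2}$, define on $U$
$$
u_i^{\delta,x}(t)=\mathbf 1_{\{t\le\tau\}}\,e^{t(L_U-\delta b_\theta\cdot\nabla+\delta^2c_\theta)}z_i ,
$$
where $L_U$ is $L$ with Dirichlet conditions on $U$.

**Lemma 3.** *As $\delta\to0$, $\ \sup_{x\in J}\|u_i^{\delta,x}-u_i\|_*\to0$.*

*Proof.* Drop the index $i$, and take arbitrary sequences $\delta\to0$ and $x=x_\delta\in J$. Every compact set is eventually contained in $U$. We first show that $v_\delta(t)=e^{tL_U}z$ converges to $u$.

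Let $\phi=(-L_U)^{-1}z\in H_0^1(U)\subset H^1(\mathbb R^d)$. Then
$$
\langle z,\phi\rangle\le\|(-L)^{-1/2}z\|\,\|(-L)^{1/2}\phi\|=\|(-L)^{-1/2}z\|\,\langle z,\phi\rangle^{1/2}.
$$
By the spectral theorem, it follows that
$$
\|v_\delta\|_*^2=\tfrac12\langle z,\phi\rangle\le\tfrac12\|(-L)^{-1/2}z\|^2=\|u\|_*^2. \tag{12}
$$

Extend $v_\delta$ and $u$ by zero to $t<0$, and let $\varphi\in C_c^\infty(\mathbb R^{1+d})$. For small $\delta$, integration by parts shows that $v_\delta$ and $u$ have the same inner product with $(\partial_t+L)\varphi$, namely $-\langle z,\varphi(0)\rangle$. The functions $(\partial_t+L)\varphi$ are dense in $L^2(\mathbb R^{1+d})$, because the Fourier symbol of $\partial_t+L$ vanishes only at the origin. The bounded family $v_\delta$ therefore converges weakly to $u$. By (12), it converges in norm.

To include the lower-order terms, put $q=\frac12a_\theta^{-1}b_\theta$. Conjugation by $e^{\delta q\cdot y}$ gives
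$$
u^{\delta,x}=m_\delta\,\big(v_\delta+e^{tL_U}\psi_\delta\big),
$$
where
$$
m_\delta(t,y)=\mathbf 1_{\{t\le\tau,\ y\in U\}}\,e^{\delta q\cdot y+\delta^2t(c_\theta-q\cdot a_\theta q)},\qquad
\psi_\delta(y)=(e^{-\delta q\cdot y}-1)z(y).
$$
The functions $m_\delta$ are uniformly bounded and tend to $1$ pointwise. Since $z$ has compact support, $\|\psi_\delta\|+\|\psi_\delta\|_{L^1}=O(\delta)$. As $\lambda(U)=\delta^2\lambda(\Lambda)$, (7) gives $\|e^{tL_U}\psi_\delta\|_*=O(\delta^{1/2})$. Finally, $\|(m_\delta-1)u\|_*\to0$ by dominated convergence. ∎

**The observed information.** Extend the noise on $[0,T]\times\Lambda$ to a white noise on $\mathbb R\times\mathbb R^d$, enlarging the probability space if necessary. We compare the rescaled measurement with a stationary process:
$$
\eta_i^x(s)=\delta^{n_i-1}\langle X(\delta^2s),A_i^*K_{\delta,x}\rangle,\qquad
\xi_i^x(s)=\int_{-\infty}^s\langle u_i(s-t),dW^{\delta,x}(t)\rangle .
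$$
By scaling, $\eta_i^x(s)$ is the sum of $\int_0^s\langle u_i^{\delta,x}(s-t),dW^{\delta,x}(t)\rangle$ and the contribution of $X_0$. By assumption 4, the mean square of that contribution, averaged over $[0,\tau]$, tends to zero uniformly in $x\in J$.

By Itô's isometry, the stochastic integral differs from $\xi_i^x(s)$ in mean square by at most
$$
\|u_i^{\delta,x}-u_i\|_*^2+\int_s^\infty\|u_i(t)\|^2dt .
$$
Since $\tau\to\infty$, Lemma 3 yields
$$
\sup_{x\in J}\ \frac1\tau\int_0^\tau\mathbb E|\eta^x(s)-\xi^x(s)|^2ds\to0. \tag{13}
$$

The process $\xi^x$ is centred, stationary and Gaussian, and its law depends on neither $\delta$ nor $x$. Its covariance is
$$
R_{ij}(s)=\int_0^\infty\langle u_i(t+s),u_j(t)\rangle\,dt .
$$
We have $R(0)=\Sigma/T$ by (11), and $R(s)\to0$ as $s\to\infty$ by Cauchy–Schwarz. The product $\xi_i^x\xi_j^x$ has autocovariance $R_{ii}R_{jj}+R_{ij}R_{ji}$, which also tends to zero. Its time average therefore converges in $L^2$ to $\Sigma_{ij}/T$. With (13) and Cauchy–Schwarz, this gives
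$$
\sup_{x\in J}\ \mathbb E\Big|\frac T\tau\int_0^\tau\eta^x(\eta^x)^\top ds-\Sigma\Big|\to0 .
$$
The matrix $\rho_\delta\mathcal I_\delta\rho_\delta$ is the average of $\frac T\tau\int_0^\tau\eta^x(\eta^x)^\top ds$ over $x=x_1,\dots,x_M$. So it converges to $\Sigma$ in $L^1$. In particular, $\mathcal I_\delta$ is invertible with probability tending to one.

**The limit law.** Because the supports are disjoint, $W_k=\langle W,K_{\delta,x_k}\rangle/\|K\|$ are independent Brownian motions. The equation gives
$$
dX_{\delta,k}=(\theta^\top X^A_{\delta,k}+X^{A_0}_{\delta,k})\,dt+\|K\|\,dW_k .
$$
Hence, when $\mathcal I_\delta$ is invertible,
$$
\rho_\delta^{-1}(\hat\theta_\delta-\theta)=\|K\|\,(\rho_\delta\mathcal I_\delta\rho_\delta)^{-1}N_\delta(T),\qquad
N_\delta(t)=\rho_\delta\sum_k\int_0^tX^A_{\delta,k}\,dW_k .
$$
The continuous martingale $N_\delta$ has quadratic covariation $\rho_\delta\mathcal I_\delta\rho_\delta$ at time $T$.

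Let $y\in\mathbb R^p$. By the Dambis–Dubins–Schwarz theorem [KS, Theorem 3.4.6], $y^\top N_\delta(T)$ is a Brownian motion evaluated at the time $y^\top\rho_\delta\mathcal I_\delta\rho_\delta y$. This time tends in probability to the constant $y^\top\Sigma y$, so $y^\top N_\delta(T)\Rightarrow\mathcal N(0,y^\top\Sigma y)$. The Cramér–Wold device and Slutsky's lemma complete the proof. ∎

## Appendix A. The threshold must depend on the domain

This appendix is not used in the proofs above. We show that no pair $c_1,c_2$ makes [ATW, Theorem 4.1(ii)] true for all domains at once.

Take $d=1$, $\Lambda=(0,R)$, $b=1$, $i=2$, $M=T=1$ and $0\le\tilde K\not\equiv0$. Fix any $\delta>0$. Fix $x_1>0$ such that $z=K_{\delta,x_1}$ is supported in $(0,\infty)$, and let $R\to\infty$.

The claim to be refuted is that
$$
\inf_{\hat\theta_2}\ \sup_{0\le\theta_2\le\min(c_2,1)}\mathbb P_\theta\big(|\hat\theta_2-\theta_2|\ge c_2/2\big)
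$$
stays bounded away from zero. If $c_2>1$, the constant estimator $1/2$ refutes it. So let $\beta=c_2\in(0,1]$.

The variable $X_{\delta,1}(0)$ is centred Gaussian with standard deviation
$$
\sigma_R(\theta_2)=\|e^{t(\partial^2-\theta_2\partial)}z\|_* .
$$
This is continuous in $\theta_2$, by exponential conjugation. The value $\sigma_R(0)$ does not depend on large $R$: we have $z=\phi''$ for a fixed $\phi\in C_c^\infty(0,\infty)$, so $\sigma_R(0)^2=\frac12\|\phi'\|^2$.

As $R\to\infty$, the Dirichlet heat kernels increase to that of the half-line. Let $p_t(x)=(4\pi t)^{-1/2}e^{-x^2/(4t)}$. By reflection and conjugation, $e^{t(\partial^2-\beta\partial)}z$ converges pointwise to
$$
u(t,x)=\int p_t(x-y-\beta t)\,(1-e^{-xy/t})\,z(y)\,dy,\qquad x>0 .
$$
For each $s\in\mathbb R$, we have $\sqrt t\,u(t,\beta t+s\sqrt t)\to m\,p_1(s)$ as $t\to\infty$, where
$$
m=\int(1-e^{-\beta y})z(y)\,dy=-\beta^4\delta^4\int e^{-\beta y}\tilde K_{\delta,x_1}(y)\,dy\ne0 .
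$$
Fatou's lemma gives $\liminf_{t\to\infty}\sqrt t\,\|u(t)\|^2>0$, so $\|u\|_*=\infty$. A second application gives $\sigma_R(\beta)\to\infty$.

By continuity, choose $\gamma=\gamma_R\in(0,\beta/2)$ such that $\sigma_R\le2\sigma_R(0)$ on $[0,\gamma]$ and $\sigma_R\ge\sigma_R(\beta)/2$ on $[\beta-\gamma,\beta]$. Define
$$
\hat\theta_2=\begin{cases}\beta/2+\gamma&\text{if }|X_{\delta,1}(0)|>\sigma_R(\beta)^{1/2},\\ \beta/2-\gamma&\text{otherwise.}\end{cases}
$$
An error of at least $\beta/2$ requires either the first case with $\theta_2\le\gamma$, or the second case with $\theta_2\ge\beta-\gamma$. Both probabilities tend to zero uniformly as $R\to\infty$. This refutes the claim.

## Appendix B. The RKHS formula

We did not need the RKHS formula of [ATW, Theorem 3.1]. It follows quickly from the drift $v=h'-Ah$ used in Lemma 1.

Let $A$ be self-adjoint on a Hilbert space $\mathcal H$, with orthonormal eigenbasis $Ae_j=-\lambda_je_j$ and $0<\lambda_1\le\lambda_2\le\cdots$. The stationary solution on $[0,T]$ has covariance $GG^*$, where
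$$
Gv(t)=\int_{-\infty}^te^{(t-s)A}v(s)\,ds,\qquad v\in L^2((-\infty,T];\mathcal H).
$$
The RKHS of a centred Gaussian measure with covariance $GG^*$ is the range of $G$, with norm $\|h\|_X=\min\{\|v\|:Gv=h\}$; see [Li, Chapter 4].

In coordinates, $Gv=h$ means that $v_j=h_j'+\lambda_jh_j$ on $[0,T]$ and $\int_{-\infty}^0e^{\lambda_js}v_j\,ds=h_j(0)$. By Cauchy–Schwarz, the least possible value of $\int_{-\infty}^0v_j^2$ is $2\lambda_jh_j(0)^2$. With norms in $L^2(0,T)$, this gives
$$
\|h\|_X^2=\sum_j\Big(\|h_j'\|^2+\lambda_j^2\|h_j\|^2+\lambda_jh_j(0)^2+\lambda_jh_j(T)^2\Big).
$$
For $T\ge1$, integrating the derivative of $(2t/T-1)h_j(t)^2$ gives
$$
\lambda_j\big(h_j(0)^2+h_j(T)^2\big)\le2\lambda_j\|h_j\|^2+2\lambda_j\|h_j\|\|h_j'\|\le(2\lambda_j^2+1)\|h_j\|^2+\|h_j'\|^2 .
$$
So the RKHS consists of the absolutely continuous $h$ with $h',Ah\in L^2([0,T];\mathcal H)$. Its norm satisfies
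$$
\|h\|_X^2=\|h'\|^2+\|Ah\|^2+\|(-A)^{1/2}h(0)\|_{\mathcal H}^2+\|(-A)^{1/2}h(T)\|_{\mathcal H}^2
$$
and $\|h\|_X^2\le3\|Ah\|^2+\|h\|^2+2\|h'\|^2$, where unmarked norms are now those of $L^2([0,T];\mathcal H)$.
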